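\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\addtocounter{section}{-1}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\s}{\mathfrak s}
\newcommand{\CF}{\widehat{CF}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\CFb}{\widehat{CF}_{\mathrm{big}}}
\newcommand{\HFb}{\widehat{HF}_{\mathrm{big}}}
\newcommand{\tG}{\widetilde G}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Triviality of the double-point deformation]{Triviality of the double-point deformation in Heegaard Floer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Lipshitz's double-point enhancement of Heegaard Floer homology over $\Z/2$ is a trivial deformation for every closed three-manifold with first Betti number at most two, and in particular for every rational homology sphere.
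\end{abstract}

\maketitle

\section{Introduction}

Heegaard Floer homology was constructed by Peter Ozsv\'ath and Zolt\'an Szab\'o \cite{OS04a,OS04b}. In the cylindrical model of Robert Lipshitz \cite{Lip06}, the differential of its simplest version $\CF$ counts embedded holomorphic curves in $\Sigma\times[0,1]\times\mathbb R$. Lipshitz observed that curves with double points can be counted too. If a variable $v$ records the number of double points, one obtains a deformation of $\CF$ whose homology $\HFb$ is again a three-manifold invariant. Whether this deformation carries new information has been an open question since then.

The deformation has a concrete description. Sucharit Sarkar and Jiajun Wang \cite{SW10} showed that every three-manifold has a nice diagram, in which the ordinary differential counts empty embedded bigons and rectangles. Lipshitz \cite{Lip09} extended this to the deformed differential, which also counts non-empty and immersed ones. Later work has concentrated on the analogue for knots in $S^3$, where the question is \cite[Problem 17.2.5]{OSS15}. Ratigan, Wang and Wang \cite{RWW18} proved invariance combinatorially, Thakar \cite{Tha22} treated quasi-alternating and torus knots, and Lewis, Ojakli, Petkova and Shapiro \cite{LOPS25} constructed Legendrian invariants. These papers depend on grid diagrams. For closed manifolds we know of no earlier result, apart from cases such as $L$-spaces where the gradings leave no room for a new differential.

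We answer the question for all rational homology spheres. The plan resembles that of Roman Krutowski's proof \cite{Kru22} of Lipshitz's index formula: alter the diagram by finger moves until only bigons and rectangles have to be considered, and then use additivity to prove uniqueness. There, the object determined by its values on empty bigons and rectangles is an index. Here it is a differential. We prove uniqueness on each handlebody of a Heegaard splitting separately, using the bordered theory of Lipshitz, Ozsv\'ath and Thurston \cite{LOT18,LOT11,LOT15}. Related uniqueness and obstruction arguments appear in \cite{LOT14} for arc-slides and in \cite{MS21} for grid diagrams.

\smallskip
Throughout, $\F=\Z/2$ and three-manifolds called $Y$ are closed, connected and oriented. The deformed complex is $\CFb=\CF\otimes\F[[v]]$ with differential
\[
\partial=\partial_0+v\partial_1+v^2\partial_2+\cdots,
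\]
where $\partial_j$ counts rigid curves with $j$ double points and $v$ has Maslov degree $2$. Our results are the following.

\begin{thm}\label{trivial}
Suppose that $b_1(Y)\le2$, or more generally that every prime summand of $Y$ has $b_1\le2$. Then for every $\mathrm{Spin}^c$ structure $\s$ there is an isomorphism of $\F[[v]]$-modules
\[
\HFb(Y,\s)\cong\HF(Y,\s)\otimes\F[[v]]
\]
that respects the relative Maslov gradings.
\end{thm}

It follows that the emptiness condition of Sarkar and Wang can be dropped.

\begin{thm}\label{all}
Take any nice diagram of a rational homology sphere $Y$. The operator that counts all immersed bigons and rectangles missing the basepoint, empty or not, is a differential. Its homology in each $\mathrm{Spin}^c$ structure $\s$ has the same dimension as $\HF(Y,\s)$.
\end{thm}

We do not settle the case of prime manifolds with $b_1\ge3$. There the proof meets obstructions in $\Lambda^{2j+1}\F^{b_1}$, $j\ge1$, and we do not know whether they affect the homology.

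\section{Notations and preliminary results}

\subsection{Heegaard Floer preliminaries}

Let $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta,z)$ be a pointed Heegaard diagram. All domains have coefficient zero at $z$. The Maslov index of a domain $D$ from $x$ to $y$ is additive under composition and is given by
\begin{equation}\label{index}
\mu(D)=n_x(D)+n_y(D)+e(D),
\end{equation}
see \cite{Lip06,Kru22}. Here $n_x(D)$ is the sum, over the points of $x$, of the average of the four adjacent coefficients, and $e$ is the Euler measure.

A diagram is \emph{nice} if each region not containing $z$ is a bigon or a square. In that case $e(D)$ is half the sum of the coefficients of $D$ at the bigon regions. Nice diagrams are admissible \cite[Corollary 3.2]{LMW08}.

\begin{defn}
A \emph{polygon} from $x$ to $y$ is an orientation-preserving immersion into $\Sigma\setminus\{z\}$ of a disk with two or four convex corners, whose sides lie alternately on $\boldsymbol\alpha$ and $\boldsymbol\beta$. The corners where the $\alpha$-sides begin, called \emph{initial}, must be distinct points of $x$, and $y$ is obtained by replacing them with the other corners. Polygons are taken up to reparametrization and are called \emph{bigons} or \emph{rectangles} according to the number of corners.
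\end{defn}

\begin{thm}[Lipshitz, {\cite[Section 14]{Lip06}, \cite{Lip09}}]\label{lip}
In an admissible diagram, $\partial_0$ is the differential of $\CF$, and $\partial_j$ involves only domains of index $2j+1$. Moreover:
\begin{enumerate}
\item $\partial^2=0$, and the terms of $\partial^2$ with a given total domain cancel among themselves;
\item the relatively graded module $\HFb(Y,\s)$ does not depend on the diagram;
\item in a nice diagram, $\partial x=\sum_y\sum_P v^{(\mu(P)-1)/2}\,y$, where $P$ runs over the polygons from $x$ to $y$.
\end{enumerate}
\end{thm}

The refinement in (1) holds because $\partial^2=0$ is proved by counting ends of moduli spaces in one homology class at a time.

\subsection{Strand diagrams}

Fix a pointed matched circle $\cZ$ of genus $k\ge1$. Cut it at the basepoint, number its points $1,\dots,n=4k$, and write $p^*$ for the point matched with $p$.

A \emph{strand} is a pair $(s,t)$ with $1\le s\le t\le n$. It is \emph{moving} if $s<t$ and \emph{horizontal} otherwise. We regard $(p,p)$ and $(p^*,p^*)$ as two \emph{positions} of one horizontal strand. A \emph{strand diagram} is a set $a$ of $k$ strands whose initial points lie in distinct matched pairs, and whose terminal points do as well. Its \emph{support} $[a]\in\Z^{n-1}$ is
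\[
[a](i)=\#\{(s,t)\in a: s\le i<t\}.
\]
For any $h\in\Z^{n-1}$ we put $h(0)=h(n)=0$. Two strands \emph{cross} if $s_1<s_2\le t_2<t_1$.

\begin{defn}
Let $A_v$ be the free $\F[[v]]$-module on the strand diagrams. The product $ba$ is zero unless the horizontal strands can be positioned so that the terminal points of $b$ are the initial points of $a$. In that case $ba$ is the concatenation times $v^c$, where $c$ is the number of pairs of strands that cross both in $b$ and in $a$.

The element $da$ has one term for each crossing of $a$, with horizontal strands allowed in either position. This term replaces $(s_1,t_1),(s_2,t_2)$ by $(s_1,t_2),(s_2,t_1)$ and has coefficient $v^m$, where $m$ is the number of strands $(s,t)$ with $s_1<s<s_2$ and $t_2<t<t_1$.
\end{defn}

At $v=0$ this is the algebra $A=\mathcal A(\cZ,0)$ of \cite{LOT18}. Let $J\subset A$ be spanned by the diagrams whose support has an entry at least $2$. The ideal $J$ is acyclic \cite[Section 4]{LOT15}.

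\begin{lemma}\label{alg}
$A_v$ is a differential algebra, $J[[v]]$ is a differential ideal in it, and $A_v/J[[v]]=(A/J)[[v]]$ as differential algebras.
\end{lemma}

\begin{proof}
First forget the matching, and let $\operatorname{inv}$ denote the number of crossings. If $b'$ is the concatenation of $b$ and $a$, and $a'$ is a term of $da$, then
\[
2c=\operatorname{inv}b+\operatorname{inv}a-\operatorname{inv}b',\qquad 2m=\operatorname{inv}a-\operatorname{inv}a'-1.
\]
So in each identity to be checked, all occurrences of a given diagram carry the same power of $v$, and we may put $v=1$.

The product is then composition of bijections, which is associative. Two given strands cross in an even number of the diagrams $b$, $a$, $ba$. Resolving any one of these crossings exchanges the same two terminal points of $ba$, and this gives the Leibniz rule. In $d^2$, resolutions that involve four strands commute. Those that involve three strands correspond to the eight paths of length two in the Bruhat graph of $S_3$, which form four pairs with common endpoints. Hence $d^2=0$.

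Now replace each horizontal strand by the sum of its two positions. A strand that stays horizontal contributes neither to $c$ nor to $m$. These sums therefore span a differential subalgebra, and it is $A_v$.

Supports add under products and are preserved by $d$, so $J[[v]]$ is a differential ideal. If $c>0$ or $m>0$, then two moving strands of the result cover a common interval. All terms with a positive power of $v$ thus vanish in the quotient.
\end{proof}

\subsection{Gluing of Heegaard diagrams}

Let $\cH$ be a bordered Heegaard diagram of a handlebody, with boundary $-\cZ$; see \cite[Chapter 4]{LOT18}. It has $\beta$-circles, $\alpha$-circles, and $2k$ $\alpha$-arcs ending at the matched pairs. The complement of the $\alpha$-curves is connected.

A generator $x$ occupies $k$ arcs. Let $I(x)$ be the set of the other $k$ matched pairs, which we also view as a strand diagram with only horizontal strands. For a domain $B$ from $x$ to $y$, let $[B]\in\Z^{n-1}$ list its coefficients along the boundary. Its boundary condition along the $\alpha$-arcs gives
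\begin{equation}\label{jump}
\sum_{q\in\{p,p^*\}}\bigl([B](q)-[B](q-1)\bigr)=\mathbf 1_{I(x)}(p)-\mathbf 1_{I(y)}(p).
\end{equation}
A handlebody has trivial second homology, and trivial first homology relative to its boundary. Therefore any two generators are joined by a domain $B$, and $B$ is determined by $[B]$.

Finger moves and other Heegaard moves make $\cH$ \emph{nice} \cite[Proposition 8.2]{LOT18}. This means that each region not containing $z$ is a bigon or a square, and that those meeting the boundary are squares with one side on it. From now on all bordered diagrams are nice diagrams of handlebodies.

We glue two such diagrams through the piece of Auroux \cite{Aur10} and Zarev \cite{Zar10}. Orient the triangle $\Delta=\{0\le s\le t\le n+1\}$ clockwise. For each matched pair, glue short segments of the diagonal around $(p,p)$ and $(p^*,p^*)$ so that the surface remains oriented. The horizontal segments $t=p$ join into $2k$ $\alpha$-arcs, and the vertical segments $s=p$ join into $2k$ $\beta$-arcs.

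Attach $\cH_2$ along the left edge $Z_2$. Attach $\cH_1$, with the names $\alpha$ and $\beta$ exchanged, along the top edge $Z_1$. Cap the remaining boundary with a disk containing $z$. We denote the result by $W(\cH_1,\cH_2)$. If $\cH_i$ represents $Y_i$, then $W(\cH_1,\cH_2)$ represents $-Y_1\cup Y_2$ \cite[Sections 4 and 5]{LOT11}.

The \emph{cell} $(i,j)$ is the part of $\Delta$ in $[i,i+1]\times[j,j+1]$. The cells $(i,i)$ and $(0,n)$ lie in the region of $z$. The other cells along $Z_1$ and $Z_2$ extend boundary regions of $\cH_1$ and $\cH_2$, and all remaining cells are squares. So $W(\cH_1,\cH_2)$ is nice.

The intersection points in $\Delta$ are the strands. Hence the generators are the triples $(x_1,b,x_2)$, where $x_i$ is a generator of $\cH_i$ and $b$ is a strand diagram from $I(x_1)$ to $I(x_2)$. In the double $W(\cH,\cH)$ we write $1_x=(x,I(x),x)$.

\begin{lemma}\label{domains}
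Domains from $(x_1,b,x_2)$ to $(y_1,b',y_2)$ correspond bijectively to pairs $(B_1,B_2)$, where $B_1$ goes from $y_1$ to $x_1$ in $\cH_1$, $B_2$ goes from $x_2$ to $y_2$ in $\cH_2$, and
\[
[b']=[B_1]+[b]+[B_2].
\]
The coefficient at the cell $(i,j)$ is
\begin{equation}\label{cell}
[B_1](i)+[B_2](j)+c_b(i,j)-c_{b'}(i,j),
\end{equation}
where $c_b(i,j)=\#\{(s,t)\in b:s\le i,\ j<t\}$.
\end{lemma}

\begin{proof}
A domain restricts to a pair $(B_1,B_2)$. The corner conditions at the points $(s,t)$ with $s<t$ prescribe the mixed second differences of its coefficients in $\Delta$. Together with the values along $Z_1$ and $Z_2$, they are equivalent to \eqref{cell}. Vanishing on the cells $(i,i)$ is the stated equation for the supports.

It remains to check the corner condition at a diagonal point $p$. Subtract the zero coefficient at $(p-1,p-1)$ from the one at $(p-1,p)$, do the same for $p^*$, and add. By \eqref{jump} the result is the number of horizontal strands of $b$ at this pair minus that of $b'$, as required.
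\end{proof}

\subsection{Additivity of indices}

For a strand diagram $a$, let $\kappa(a)$ be the sum of the following contributions:
\begin{itemize}
\item $\frac12$ for each moving strand;
\item $\frac12$ for each \emph{abutting} pair, $s_1<t_1=s_2<t_2$;
\item $1$ for each \emph{interleaved} pair, $s_1<s_2<t_1<t_2$.
\end{itemize}
Let $\xi=(x,a,y)$, where $x,y$ are generators of $\cH$ and $a$ goes from $I(x)$ to $I(y)$. If there is a domain $B$ from $x$ to $y$ with $[B]=[a]$, we put
\[
|\xi|=n_x(B)+n_y(B)+e(B)+\kappa(a).
\]
This is a form of the grading of \cite[Chapter 10]{LOT18}. We check the properties that we need.

\begin{lemma}\label{indices}
Let $\xi$ and $B$ be as above.
\begin{enumerate}
\item If $\cH=\cH_2$ and $ba=v^cb'$, then the domain $(0,B)$ from $(x_1,b,x)$ to $(x_1,b',y)$ has index $|\xi|+2c$. If $\cH=\cH_1$ and $ab=v^cb'$, the same holds for the domain $(B,0)$ from $(y,b,x_2)$ to $(x,b',x_2)$.
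\item For any domain $B'$ from $x$ to $y$, the domain $(-B',B')$ from $1_x$ to $1_y$ in $W(\cH,\cH)$ has index zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{index} we must show that the points in $\Delta$ contribute $\kappa(a)+2c$. To a strand $s\to t\to t'$ of the concatenation, associate the possibly degenerate rectangle $R=[0,s]\times[t,t']$. By \eqref{cell}, the part of the domain in $\Delta$ is the sum of these rectangles. A cell $(p-1,p)$ lies in $R$ only if $s=t=p$, so the unused position of a horizontal strand contributes nothing.

Each non-degenerate $R$ contributes $\frac12$ at its own two corners. Now consider two strands with $s_1<s_2$. The rectangle $R_1$ misses both points of the second strand. The rectangle $R_2$ contributes the sum of the average multiplicities of the interval $[t_2,t_2']$ at $t_1$ and at $t_1'$. This sum is $\frac12$ if the strands abut in $a$, and $1$ if they are interleaved in $a$. It is $2$ if $t_2<t_1\le t_1'<t_2'$, which is exactly the case in which they cross both in $b$ and in $a$. Otherwise it is zero.

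The second assertion follows from the same computation with the rectangles $[s',s]\times[t,n+1]$, one for each strand $s'\to s\to t$.

(2) The contributions of the two copies of $\cH$ cancel. By \eqref{cell} and \eqref{jump}, the average coefficient at the diagonal point $p$ is $\frac14(\mathbf 1_{I(x)}(p)-\mathbf 1_{I(y)}(p))$. Its sums over $I(x)$ and over $I(y)$ cancel, because these sets have the same size.
\end{proof}

\section{Main theorem}

\begin{thm}\label{main}
Let $\cH_1,\cH_2$ be nice bordered diagrams of handlebodies, and suppose that $W(\cH_1,\cH_2)$ represents a manifold $Y$ with $b_1(Y)\le2$. Then in each $\mathrm{Spin}^c$ structure $\s$ the deformed complex of $W(\cH_1,\cH_2)$ has homology $\HF(Y,\s)\otimes\F[[v]]$, as a relatively graded module.
\end{thm}

We first deduce the results of the introduction.

\begin{proof}[Proof of Theorem~\ref{trivial}]
If $b_1(Y)\le2$, choose a Heegaard splitting $Y=-Y_1\cup Y_2$ of positive genus, parametrize its surface, and choose nice diagrams of the two bordered handlebodies. Then apply Theorems~\ref{main} and~\ref{lip}(2).

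For a connected sum, join nice diagrams of the summands at their basepoint regions. The result is nice, and each polygon lies in a single summand. So the deformed complex is the tensor product of those of the summands over $\F[[v]]$. Their homologies are free, and the K\"unneth formula applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Two generators in $\s$ are joined by a unique domain. Hence the coefficient of $y$ in $\partial x$ is either $0$ or $v^{(\operatorname{gr}x-\operatorname{gr}y-1)/2}$, and the operator in the statement is $\partial|_{v=1}$. Its matrix is obtained from that of $\partial$ by multiplying rows and columns by powers of $v^{1/2}$, so the two matrices have the same rank. By Theorem~\ref{trivial}, the homology of $\partial$ over the fraction field of $\F[[v]]$ has dimension $\dim\HF(Y,\s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Steps 0 and 1 divide the differential among $\cH_1$, $\Delta$ and $\cH_2$. Step 2 removes $v$ from the middle piece, and Steps 3--5 remove it from the handlebodies. Steps 0--3 hold for any value of $b_1$.

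\smallskip
\textbf{Step 0. Cutting the polygons.}

Let $E(\cH)$ be the free $\F[[v]]$-module on the triples $(x,a,y)$, where $a$ goes from $I(x)$ to $I(y)$. It is a differential algebra: $d$ acts on the middle entry, and $(x,a,y)(y',a',w)$ equals $(x,aa',w)$ if $y=y'$ and is zero otherwise. The same formulas make the deformed complex $C$ of $W(\cH_1,\cH_2)$ a left $E(\cH_1)$-module and a right $E(\cH_2)$-module, and define an operator $d$ on $C$.

For a polygon $P$ from $x$ to $y$ in the interior of $\cH$, put $\xi(P)=(x,I(x),y)$. A \emph{half-strip} $P$ is an immersed four-cornered disk missing $z$, with one side on a boundary interval $[t,t']$, two sides on $\alpha$-arcs, and one side on a $\beta$-circle. It goes from $x$ to $y$ if the pair of $t$ belongs to $I(x)$, its interior corner on the arc through $t'$ belongs to $x$, and $y$ is obtained by replacing this corner with the other interior corner. We then put $\xi(P)=(x,a,y)$, where $(t,t')$ is the only moving strand of $a$. Define
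\[
\delta(\cH)=\sum_P v^{(|\xi(P)|-1)/2}\,\xi(P),
\]
with the sum over polygons and half-strips. Each such $P$ gives a polygon of index $|\xi(P)|$ starting at $1_x$ in the double, by Lemma~\ref{indices}. So the exponents are non-negative integers, and each occurs finitely often.

Write $\delta_i=\delta(\cH_i)$. We claim that
\begin{equation}\label{pairing}
\partial f=df+\delta_1f+f\delta_2\qquad(f\in C).
\end{equation}
At $v=0$ this is the description of $\CF$ as a morphism complex in \cite{LOT11}.

Note first that a $2$-chain in $\cH_2$ that misses $z$, and whose boundary lies on the $\alpha$-curves and on $Z_2$, is zero. This is because the complement of the $\alpha$-curves is connected.

Suppose that a bigon meets $Z_2$. The preimage of $Z_2$ consists of arcs with both ends on the $\alpha$-side, and an innermost one cuts off a half-disk. By the preceding remark this half-disk does not map to $\cH_2$. So its boundary runs along a whole $\alpha$-arc of $\Delta$. Both sides of such an arc touch the region of $z$, which is a contradiction. The same argument applies to $Z_1$. Since $\Delta$ contains no bigon region, every bigon lies in $\cH_1$ or in $\cH_2$.

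A rectangle has Euler measure zero, so it is tiled by square regions arranged in rows and columns. The preimage of $Z_2$ runs along whole columns, and that of $Z_1$ along whole rows. A row cannot cross $Z_2$ twice: in $\cH_2$ this is excluded by the remark above, and in $\Delta$ the row would first reach a cell $(j,j)$. Similarly, a column cannot cross $Z_1$ twice. Finally, a rectangle cannot meet both $Z_1$ and $Z_2$, since only the region of $z$ meets both.

This leaves the following polygons starting at $f=(x_1,b,x_2)$.

(a) Rectangles $[s_1,s_2]\times[t_2,t_1]$ in $\Delta$. Their initial corners are the upper left and lower right ones, so they correspond to the crossings of $b$. Their index is $1+2m$, and they give $df$.

(b) Polygons in $\cH_2$, and unions of a half-strip in $\cH_2$ with a rectangle $[0,s]\times[t,t']$, where $(s,t)$ is a strand of $b$. They correspond to the non-zero products $f\xi(P)$. By Lemma~\ref{indices}(1) they carry the same powers of $v$ as in $f\delta_2$.

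(c) Polygons in $\cH_1$, and unions of a half-strip in $\cH_1$ with a rectangle $[s',s]\times[t,n+1]$. Exchanging $\alpha$ and $\beta$ reverses the direction of a domain, so these give $\delta_1f$ in the same way.

This proves \eqref{pairing}.

\smallskip
\textbf{Step 1. The structure equation.}

In the double $W(\cH,\cH)$, the part of $\partial$ that counts domains with $B_1=0$ is $f\mapsto df+f\delta$, where $\delta=\delta(\cH)$. A sum of two non-negative domains has $B_1=0$ only if both summands do. By Theorem~\ref{lip}(1) this part squares to zero. Applying its square to every $1_x$ gives
\begin{equation}\label{mc}
d\delta+\delta^2=0.
\end{equation}

\smallskip
\textbf{Step 2. Removing double crossings.}

The generators whose middle entry lies in $J$ span a subcomplex $C_J\subset C$. We show that it is acyclic.

Reduce modulo $v$ and filter by the sum of the entries of the support. On the associated graded complex, only $d$ and the polygons in the interiors of $\cH_1$ and $\cH_2$ remain. These preserve $I(x_1)$ and $I(x_2)$. The associated graded complex is therefore a direct sum of tensor products of three complexes, with middle factors $I\cdot J\cdot I'$ for idempotents $I,I'$. These factors are acyclic, so $C_J/v$ is acyclic. It follows that $v$ acts surjectively on the finitely generated module $H(C_J)$, which must then vanish.

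We may thus replace $C$ by $C/C_J$, and this respects $\mathrm{Spin}^c$ structures and gradings. By Lemma~\ref{alg} we have $C/C_J=\overline C[[v]]$, where $\overline C$ is the $\F$-span of the remaining generators, and the operator $d$ and the products no longer involve $v$. We keep the name $\delta$ for the image of $\delta$ modulo $J$, and write
\[
\delta=\varepsilon+v\delta^{(1)}+v^2\delta^{(2)}+\cdots.
\]
Equations \eqref{pairing} and \eqref{mc} continue to hold. The argument modulo $v$ also shows that $\overline C$, with differential
\[
\partial_0f=df+\varepsilon_1f+f\varepsilon_2,
\]
computes $\HF(Y)$.

\smallskip
\textbf{Step 3. Unwinding a handlebody.}

Let $L\subset\Z^{n-1}$ be the group of vectors $[B]$ of periodic domains of $\cH$. Fix a generator $x_0$. For each $x$, choose a domain from $x_0$ to $x$ and call its vector $u_x$. For $\xi=(x,a,y)$ put
\[
\ell(\xi)=u_x+[a]-u_y.
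\]
Then $\ell$ is additive under products and is preserved by $d$. Moreover, $\ell(\xi)\in L$ exactly when $[a]=[B]$ for some domain $B$ from $x$ to $y$. Let $G$ be the $\F$-span of the triples with $\ell(\xi)\in L$ and $a\notin J$. It is a finite-dimensional differential algebra, with operations taken modulo $J$.

By Lemma~\ref{domains}, the triples with $\ell(\xi)\in L$ are the generators of the double in the $\mathrm{Spin}^c$ structure $\s_0$ that contains all the $1_x$. By Lemma~\ref{indices}(2), $\s_0$ is torsion and all the $1_x$ have the same Maslov grading. Normalize this grading to be zero. By Lemma~\ref{indices}(1), $\xi$ then has Maslov grading $-|\xi|$, and $|\xi\xi'|=|\xi|+|\xi'|$ whenever the product is non-zero in $G$. The terms of $d\xi$ in $G$ come from rectangles of index one. So $|\cdot|$ makes $G$ a $\Z$-graded differential algebra in which $d$ has degree $1$, and
\[
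\varepsilon\in G^1,\qquad\delta^{(j)}\in G^{2j+1}.
\]

Given a subgroup $K\subset L$, let $R$ be the ring of all functions $L/K\to\F$. Put $\tG=R\otimes G$, with
\[
(\varphi\xi)(\varphi'\xi')=\varphi\cdot\varphi'\bigl(\,\cdot+\ell(\xi)\bigr)\,\xi\xi',\qquad d(\varphi\xi)=\varphi\,d\xi.
\]
This is a graded differential algebra that contains $G$ as the elements with constant coefficients. By \eqref{mc}, the operator $d_\varepsilon\theta=d\theta+\varepsilon\theta+\theta\varepsilon$ is a differential on $\tG$. We prove in Claim~\ref{rigid} below that
\begin{equation}\label{coh}
H^j(\tG,d_\varepsilon)\cong H^j(K;\F).
\end{equation}

\smallskip
\textbf{Step 4. Uniqueness of the differential.}

Assume that $K$ has rank at most two. We construct $g=1+\sum_{j\ge1}v^jg_j$, with $g_j\in\tG^{2j}$, such that
\begin{equation}\label{gauge}
dg=\varepsilon g+g\delta.
\end{equation}

Let $\eta=\varepsilon+\sum_{i\ge j}v^i\eta_i$ satisfy $d\eta+\eta^2=0$, where $j\ge1$ and $\eta_i\in\tG^{2i+1}$. The coefficient of $v^j$ in this equation says that $d_\varepsilon\eta_j=0$. Since $2j+1\ge3$, the group in \eqref{coh} vanishes in this degree. So $\eta_j=d_\varepsilon\theta$ for some $\theta\in\tG^{2j}$. Put
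\[
h=1+v^j\theta,\qquad\eta'=(dh+h\eta)h^{-1}.
\]
Then $dh=\eta'h+h\eta$. Applying $d$ to this identity gives $d\eta'+\eta'^2=0$. The element $\eta'$ has the same form as $\eta$, and its coefficient of $v^j$ is $\eta_j+d_\varepsilon\theta=0$.

Start from $\eta=\delta$ and repeat this for $j=1,2,\dots$. The process stops because $\tG$ is bounded in degree. The product $g$ of the resulting elements $h$, with later factors on the left, satisfies \eqref{gauge}.

\smallskip
\textbf{Step 5. Gluing back.}

Carry out Step 3 for both diagrams, with $K=L_1\cap L_2$. By Lemma~\ref{domains}, $K$ is isomorphic to the group of periodic domains of $W(\cH_1,\cH_2)$, so it has rank $b_1(Y)\le2$. Step 4 therefore provides $g_i\in\tG_i[[v]]$ for $i=1,2$.

For a generator $f=(x_1,b,x_2)$ put $\lambda(f)=u_{x_1}+[b]-u_{x_2}$. By Lemma~\ref{domains}, the generators in $\s$ are those for which $\lambda(f)$ lies in one fixed coset $\lambda_0+L_1+L_2$. Write
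\[
\lambda(f)-\lambda_0=\lambda_1(f)+\lambda_2(f),\qquad\lambda_i(f)\in L_i.
\]
The class of $\lambda_i(f)$ in $L_i/K$ is well defined. Left multiplication by a triple $\xi\in G_1$ adds $\ell(\xi)$ to $\lambda_1$ and preserves $\lambda_2$. Right multiplication by a triple $\xi\in G_2$ adds $\ell(\xi)$ to $\lambda_2$ and preserves $\lambda_1$. The operator $d$ preserves both.

It follows that the formulas
\[
(\varphi\xi)\cdot f=\varphi\bigl(-\lambda_1(\xi f)\bigr)\,\xi f,\qquad
f\cdot(\varphi\xi)=\varphi\bigl(\lambda_2(f)\bigr)\,f\xi
\]
define commuting actions of $\tG_1$ and $\tG_2$ on the summand $\overline C_\s$. (The first expression is zero if $\xi f=0$.) These actions extend those of $G_1$ and $G_2$ and satisfy the Leibniz rule.

Define $\Phi(f)=g_1fg_2^{-1}$. It is an $\F[[v]]$-linear automorphism of $\overline C_\s[[v]]$. From \eqref{gauge} we get $d(g_2^{-1})=g_2^{-1}\varepsilon_2+\delta_2g_2^{-1}$, and therefore
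\[
\partial_0\Phi(f)=g_1\bigl(df+\delta_1f+f\delta_2\bigr)g_2^{-1}=\Phi(\partial f).
\]
By Lemma~\ref{indices}(1), an element of $\tG_i^{2j}$ lowers the Maslov grading by $2j$. Since $v^j$ raises it by $2j$, the map $\Phi$ preserves the grading. Thus
\[
(\overline C_\s[[v]],\partial)\cong(\overline C_\s,\partial_0)\otimes\F[[v]].
\]
With Step 2, this proves the theorem, subject to the following claim.
\end{proof}

\begin{cl}\label{rigid}
For every subgroup $K\subset L$ and every $j$, we have $H^j(\tG,d_\varepsilon)\cong H^j(K;\F)$.
\end{cl}

\begin{proof}
The double $W(\cH,\cH)$ is a diagram of $\#^k(S^1\times S^2)$, and $\s_0$ is its torsion $\mathrm{Spin}^c$ structure. To a domain $(B_1,B_2)$, with $B_1$ going from $y_1$ to $x_1$, assign the element $u_{y_1}+[B_1]-u_{x_1}\in L$. This assignment is additive, and by Lemma~\ref{domains} it identifies the periodic domains with $L$. In particular $L\cong\Z^k$.

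The assignment therefore defines the ordinary, undeformed, totally twisted Floer complex $T$ in $\s_0$. This is a bounded complex of free $\F[L]$-modules whose homology depends only on the manifold and on $\s_0$ \cite[Section 8]{OS04b}. For the standard diagram of $\#^k(S^1\times S^2)$, the twisted complex is the Koszul complex of $1+t_1,\dots,1+t_k$. So the homology of $T$ is $\F$, in a single grading, and $T$ is homotopy equivalent to a shifted free resolution of $\F$.

Let $L$ act on $R$ by translation. Up to a shift independent of $K$, the homology of $R\otimes_{\F[L]}T$ in Maslov grading $i$ is
\[
H_i(L;R)\cong H^{k-i}(L;R)\cong H^{k-i}(K;\F).
\]
The first isomorphism is Poincar\'e duality for the $k$-torus. The second is Shapiro's lemma, since $R$ is coinduced from the trivial $K$-module.

By Step 0 at $v=0$, the complex $R\otimes_{\F[L]}T$ has the differential $d+\varepsilon\cdot{}+{}\cdot\varepsilon$, where left multiplication by a triple $\xi$ translates the coefficient by $\ell(\xi)$. The filtration argument of Step 2 applies with these coefficients, so dividing by the generators with middle entry in $J$ does not change the homology. The quotient is $(\tG,d_\varepsilon)$, with Maslov grading $-|\cdot|$. Hence
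\[
H^{j+j_0}(\tG,d_\varepsilon)\cong H^j(K;\F)
\]
for an integer $j_0$ that does not depend on $K$.

For $K=0$ the homology is one-dimensional and lies in degree $j_0$. It is a non-zero unital algebra, so the class of the unit is non-zero. Therefore $j_0=0$.
\end{proof}

\end{document}
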